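\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\begin{document}
\title{On the $1/N$-Nash property in mean field games with common noise: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolokoltsov and Troeva showed that a regular solution of the master equation
with common noise yields a $1/N$-Nash equilibrium of the $N$-player game.
We derive this from one application of Ito's formula in $\R^N$, which gives an
exact expression for the cost of any deviation. The proof uses no McKean-Vlasov
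SPDE, no propagation of chaos, no Nash system and no regularity of the
Hamiltonian. The same expression shows that the order $1/N$ is sharp in
general, and that it improves to $1/N^2$ for uniformly convex costs.
\end{abstract}

\section{Introduction}

Let $\MC_1$ be the set of positive Borel measures on $\R$ of mass at most one,
with the weak topology. For $\x=(x_1,\dots,x_N)\in\R^N$ put
$\mu_{\x}=\frac1N\sum_j\de_{x_j}$. For a function $F$ on $\MC_1$ we write
\[
\frac{\de F}{\de\mu(y)}=\frac{d}{dh}\Big|_{h=0+}F(\mu+h\de_y),
\]
\[
DF(y)=\frac{\pa}{\pa y}\frac{\de F}{\de\mu(y)},\qquad
D^2F(y,z)=\frac{\pa^2}{\pa y\,\pa z}\frac{\de^2F}{\de\mu(y)\de\mu(z)}.
\]
These derivatives are taken at measures of mass less than one and extended to
mass one by continuity. Continuity always means joint continuity in all
arguments.

We study the game of \cite{KT}. The positions of $N$ players satisfy
\begin{equation}\label{sde}
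dX^i_t=b(t,X^i_t,\mu^N_t,u^i_t)\,dt+\si_{ind}(X^i_t)\,dB^i_t
+\si_{com}(X^i_t)\,dW_t,\qquad \mu^N_t=\mu_{X_t}.
\end{equation}
Here $W,B^1,\dots,B^N$ are independent Brownian motions, the controls take
values in $U\subset\R^m$, and $X_0$ has an arbitrary prescribed law on $\R^N$.
Player $i$ minimizes the cost
\begin{equation}\label{cost}
\E\Big[\int_0^TJ(t,X^i_t,\mu^N_t,u^i_t)\,dt+V_T(X^i_T,\mu^N_T)\Big].
\end{equation}
All data are Borel measurable.

The limiting game is described by a function $V(t,x,\mu)$ together with a
Borel feedback
\begin{equation}\label{feedback}
\hat u(t,x,\mu)\in\operatorname*{argmin}_{u\in U}
\big[b(t,x,\mu,u)V_x(t,x,\mu)+J(t,x,\mu,u)\big],
\end{equation}
where $V_x=\pa V/\pa x$. Let $\hat b(t,x,\mu)$ and $\hat J(t,x,\mu)$ be the
values of $b$ and $J$ at $u=\hat u(t,x,\mu)$. The \emph{master equation} is
\begin{equation}\label{master}
\pa_tV+\hat b\,V_x+\hat J+\int\hat b(t,y,\mu)DV(y)\,\mu(dy)+\Lambda V=0,
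\qquad V|_{t=T}=V_T,
\end{equation}
where the arguments $(t,x,\mu)$ are suppressed and, with
$a=\si_{ind}^2+\si_{com}^2$,
\begin{equation}\label{Lambda}
\begin{split}
\Lambda V={}&\frac12a(x)V_{xx}+\frac12\int a(y)\,\pa_yDV(y)\,\mu(dy)
+\int\si_{com}(x)\si_{com}(y)DV_x(y)\,\mu(dy)\\
&+\frac12\iint\si_{com}(y)\si_{com}(z)D^2V(y,z)\,\mu(dy)\mu(dz).
\end{split}
\end{equation}
We need \eqref{master} only for probability measures $\mu$.

By symmetry it is enough to let the first player deviate. A \emph{deviation}
is a progressively measurable $U$-valued process $u$, on any filtered space
carrying the Brownian motions, together with a solution of \eqref{sde} in which
\[
u^1_t=u_t,\qquad u^j_t=\hat u(t,X^j_t,\mu^N_t)\quad (j\ne1).
\]
Thus the first player may use all available information, and the others react
through $\mu^N_t$. Let $C_N(u)$ be the cost \eqref{cost} of the first player,
and let $C_N(\hat u)$ be this cost when everybody uses $\hat u$. The profile
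$\hat u$ is an \emph{$\ep$-Nash equilibrium} if $C_N(u)\ge C_N(\hat u)-\ep$
for all deviations.

The main result of \cite{KT} (Theorem 3.1 there) asserts this with $\ep$ of
order $1/N$ whenever $V$ is regular. Our purpose is to give a short proof.

Section \ref{seclit} describes earlier work and Section \ref{secres} states the
results. Sections \ref{secder}--\ref{secmain} contain the whole proof of the
main theorem. The last two sections are complements, on which that proof does
not depend.

\section{Brief review of earlier work}\label{seclit}

Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e
and Caines \cite{HMC}. For the master equation, which is due to Lions, and for
approximate equilibria in general, see \cite{CD14,CD18} and the recent paper
\cite{DT}.

Kolokoltsov and Troeva \cite{KT} compare the $N$-player dynamics with the
limiting measure-valued diffusion. For this they need the limiting propagator
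to preserve smooth functionals. They obtain it from stochastic
characteristics, heat kernel bounds, and first and second order sensitivity
estimates for a McKean-Vlasov SPDE.

The shortest route previously known to us is the method of Cardaliaguet,
Delarue, Lasry and Lions \cite{CDLL}, developed further by Delarue, Lacker and
Ramanan \cite{DLR}. It was designed for the harder problem of the convergence
of exact equilibria. One evaluates $V$ on empirical measures and proves that
the resulting $N$ functions nearly solve the nonlinear Nash system. This
requires shifting the arguments of the nonlinear terms by $O(1/N)$, and
controlling the effect through Lipschitz assumptions on the optimal drift as a
function of the gradient. A verification argument then gives approximate
equilibria. For potential games of controls, Liao and Mou \cite{LM} obtain an
$O(1/N)$-equilibrium by comparing the equations for the cost of a feedback and
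for the best response to it. For decentralized strategies in linear-quadratic
games, see Huang and Yang \cite{HY}.

We take from \cite{CDLL,DLR} the idea of testing the finite game with $V$
itself. The differentiation rule of Section \ref{secder} is also known
(\cite{Ko}, \cite{CDLL}, \cite[Proposition 2.1]{DLR}), and it is used in
\cite[Section 7]{KT} to expand the generator of the particle system. We include
its proof. Our simplification is to leave out the Nash system, and with it all
estimates of nonlinear terms. The minimization \eqref{feedback} is used only at
the gradient and the measure at which it is given, and what remains is an
identity. This also matters for the hypotheses, since \cite{KT} assumes no
regularity of the minimizer as a function of the gradient.

Section \ref{secsq} uses in addition the familiar device of treating a single
deviation as a Girsanov change of measure, see e.g.\ Lacker \cite{La}. We do
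not know of an earlier statement of the resulting bound $1/N^2$.

\section{Results and strategy}\label{secres}

We work under the following assumptions.

\medskip
\noindent\textbf{(A1)} The functions $\si_{ind},\si_{com}$ are bounded and
Lipschitz, and $\hat b,\hat J$ are bounded. For each $N$, the maps
$\x\mapsto\hat b(t,x_j,\mu_{\x})$ are Lipschitz uniformly in $t$.

\medskip
\noindent\textbf{(A2)} $V$ is a classical solution of \eqref{master}, in the
sense that the functions
\[
V,\quad \pa_tV,\quad V_x,\quad V_{xx},\quad
\pa_y^k\frac{\de V}{\de\mu(y)},\quad
\pa_y^l\frac{\de V_x}{\de\mu(y)},\quad
\pa_y^l\pa_z^{l'}\frac{\de^2V}{\de\mu(y)\de\mu(z)}
\]
exist and are continuous for $0\le k\le2$ and $0\le l,l'\le1$. Moreover, $V$
and $V_x$ are bounded, and $|DV|,\,|DV_x|,\,|D^2V|\le K$.

\medskip
The Lipschitz conditions ensure that \eqref{sde} is well posed when everybody
uses $\hat u$. Their constants do not enter the estimates. Put
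$S=\sup\si_{ind}^2$ and define two functions of $(t,x,\mu,u)$:
\begin{equation}\label{gap}
\beta=b-\hat b,\qquad G=(bV_x+J)-(\hat bV_x+\hat J).
\end{equation}
Both vanish at $u=\hat u$, and $G\ge0$ by \eqref{feedback}. Under a time
integral, such functions are evaluated at $(t,X^1_t,\mu^N_t,u_t)$.

\begin{theorem}\label{thmain}
Assume (A1) and (A2), and let $L>0$. Then
\begin{equation}\label{nash}
C_N(u)\ge C_N(\hat u)-\frac{KT(3S+L)}{N}
\end{equation}
in each of the following cases:

(i) for every $N$ and every deviation with $\E\int_0^T|\beta|\,dt\le LT$;

(ii) for every $N\ge KL$ and every deviation, provided that
$|\beta|\le L(1+G)$ for all $(t,x,\mu,u)$.

In particular, if $b$ is bounded, then for every $N$ the profile $\hat u$ is
an $\ep$-Nash equilibrium with $\ep=KT(3S+2\sup|b|)/N$.
\end{theorem}

\begin{remark}\label{remKT}
Theorem \ref{thmain} contains Theorem 3.1 of \cite{KT}.

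1) With solutions understood in the classical sense, (A2) follows from the
conditions placed on $V$ there: $V\in C^2$ in $x$,
$V\in C^{1,2}\cap C^{2,1\times1}$ in $\mu$, and $V_x\in C^{1,1}$ in $\mu$,
these being spaces of functions with bounded derivatives. That paper also
assumes $\si_{ind},\si_{com}\in C^3$ and bounds on $\hat J$, $\hat b$,
$\hat b_x$, $D\hat b$. These give (A1), by \eqref{move} below.

2) The drift is assumed in \cite{KT} to be bounded uniformly in all variables,
for the deviating control as well as for the common one (Theorems 3.2 and 3.3
there). This is case (i), whether it is read as a condition on $b$ or as a
restriction on the deviations. A bound on $\hat b$ alone would not suffice,
because the conclusion can then fail, see Section \ref{secsharp}.

3) Case (ii) allows unbounded drifts. It covers the quadratic model
$b=b_1+u$, $J=u^2/2$, $U=\R$ of \cite{KT}, where $G=\beta^2/2$ and one can take
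$L=1$.

4) We do not use non-degeneracy of the noises, linearity of $b$ in $u$,
convexity of $J$, or any smoothness of the deviation.
\end{remark}

Our strategy is to regard $\hat b$ and $\hat J$ as given coefficients. Then
\eqref{master} is a linear equation. At an empirical measure its integrals
become the sums in Ito's formula for $V(t,X^1_t,\mu^N_t)$, up to three diagonal
terms of order $1/N$. To record these terms, put
\[
Q(t,x,\mu)=DV(x),
\]
\[
R(t,x,\mu)=\si_{ind}^2(x)DV_x(x)+\frac12\int\si_{ind}^2(y)D^2V(y,y)\,\mu(dy),
\]
where $DV(x)$ and $DV_x(x)$ are the values of $DV(y)$ and $DV_x(y)$ at $y=x$.
By (A2),
\begin{equation}\label{QR}
|Q|\le K,\qquad |R|\le\tfrac32SK.
\end{equation}

\begin{theorem}\label{thid}
Assume (A1) and (A2). For every deviation there is a square integrable
martingale $M$ with $M_0=0$ such that, almost surely,
\begin{equation}\label{identity}
\int_0^TJ\,dt+V_T(X^1_T,\mu^N_T)
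=V(0,X^1_0,\mu^N_0)+\int_0^T\Big(G+\frac{\beta Q+R}{N}\Big)dt+M_T,
\end{equation}
both sides taking values in $(-\infty,+\infty]$.
\end{theorem}

Theorem \ref{thmain} follows by taking expectations. If $G$ grows
quadratically, the same identity gives more.

\begin{theorem}\label{thsq}
Assume (A1), (A2), $\si_{ind}\ge\si_0>0$, and $G\ge\la\beta^2/2$ for some
$\la>0$. Then for every $N$ the profile $\hat u$ is an $\ep$-Nash equilibrium
with
\[
\ep=\frac{c^2}{2\la N^2},\qquad c=K\sqrt T+\frac{3SKT}{2\si_0}.
\]
\end{theorem}

The condition on $G$ holds if $U$ is convex, $b=b_1+b_2u$ with $b_2$ bounded,
and $J$ is strongly convex in $u$ uniformly in the other variables. In the
quadratic model it holds with $\la=1$.

\section{On the derivatives along empirical measures}\label{secder}

Let $F$, $\de F/\de\mu(y)$ and $DF(y)$ be continuous. Transfer the mass of the
$j$th atom of $\mu_{\x}$ to the point $x_j+h$ along the segment
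$\nu_s=\mu_{\x}+\frac sN(\de_{x_j+h}-\de_{x_j})$, $0\le s\le1$. Only two
weights change, and the partial derivative of $F$ in the weight of an atom at
$y$ is $\de F/\de\mu(y)$. Hence
\begin{equation}\label{move}
F(\nu_1)-F(\nu_0)=\frac1N\int_0^1\!\int_{x_j}^{x_j+h}DF(y)\big|_{\mu=\nu_s}\,dy\,ds.
\end{equation}
(To stay below mass one, argue with $r\nu_s$ and let $r\uparrow1$.) Dividing
by $h$ and letting $h\to0$, we get, with $\pa_j=\pa/\pa x_j$,
\begin{equation}\label{chain}
\pa_jF(\mu_{\x})=\frac1NDF(x_j).
\end{equation}

Now let $v(t,\x)=V(t,x_1,\mu_{\x})$. Since variational derivatives are ordinary
derivatives in weights, Schwarz's theorem on mixed derivatives and (A2) give
$\pa_xDV=DV_x$ and $D[DV(y)](z)=D^2V(y,z)$. We apply \eqref{chain} first to
$V$, and then to $V_x$ and $DV(y)$. This shows that
$v\in C^{1,2}([0,T]\times\R^N)$ and
\begin{align}
\pa_jv={}&\one_{j=1}V_x+\frac1NDV(x_j),\label{grad}\\
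\pa_k\pa_jv={}&\one_{j=k=1}V_{xx}+\frac{\one_{j=k}}{N}(\pa_yDV)(x_j)\notag\\
&+\frac{\one_{j=1}DV_x(x_k)+\one_{k=1}DV_x(x_j)}{N}
+\frac{D^2V(x_j,x_k)}{N^2},\label{hess}
\end{align}
where all derivatives of $V$ are taken at $(t,x_1,\mu_{\x})$.

\section{Proof of Theorem \ref{thid}}\label{secid}

Write $\x=X_t$, $x=x_1$ and $\mu=\mu_{\x}$. The drift and the covariance matrix
of \eqref{sde} are
\[
b^j=\hat b(t,x_j,\mu)+\one_{j=1}\beta,\qquad
a^{jk}=\si_{com}(x_j)\si_{com}(x_k)+\one_{j=k}\si_{ind}^2(x_j).
\]
An average over $j$ is an integral against $\mu$, so \eqref{grad} and
\eqref{hess} give
\begin{align*}
\sum_jb^j\pa_jv&=(\hat b+\beta)V_x+\int\hat b(t,y,\mu)DV(y)\,\mu(dy)
+\frac{\beta Q}{N},\\
\frac12\sum_{j,k}a^{jk}\pa_k\pa_jv&=\Lambda V+\frac RN.
\end{align*}
To check the second line, note that the first two terms of \eqref{hess} are
diagonal and $a^{jj}=a(x_j)$, so they produce the first two terms of
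\eqref{Lambda}. The last two terms of \eqref{hess} produce the last two terms
of \eqref{Lambda} when paired with $\si_{com}(x_j)\si_{com}(x_k)$, and they
produce $R/N$ when paired with $\one_{j=k}\si_{ind}^2(x_j)$.

Add the two lines to $\pa_tv=\pa_tV$ and use \eqref{master}. Ito's formula
becomes
\[
dv(t,X_t)=\Big(\beta V_x-\hat J+\frac{\beta Q+R}{N}\Big)dt+dM_t,
\]
where $M_0=0$ and
\[
dM_t=\sum_j\pa_jv\,\big(\si_{ind}(X^j_t)\,dB^j_t+\si_{com}(X^j_t)\,dW_t\big).
\]
The integrands of $M$ are bounded, so $M$ is a square integrable martingale.
By \eqref{gap}, $J=G+\hat J-\beta V_x$. Here $G\ge0$, the functions $\hat J$
and $V_x$ are bounded, and $\int_0^T|\beta|\,dt<\infty$ a.s.\ because $X$
solves \eqref{sde}. Thus $\int_0^TJ\,dt$ is defined in $(-\infty,+\infty]$.
Adding it to the integrated Ito formula gives \eqref{identity}. \qed

\section{Proof of Theorem \ref{thmain}}\label{secmain}

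Let $v_0=\E V(0,X^1_0,\mu^N_0)$, which does not depend on the controls. If the
first player uses $\hat u$, then $\beta=G=0$, so \eqref{identity} and
\eqref{QR} give
\[
C_N(\hat u)\le v_0+\frac{3SKT}{2N}.
\]
For a deviation they give
\[
C_N(u)\ge v_0-\frac{3SKT}{2N}+\E\int_0^T\Big(G-\frac KN|\beta|\Big)dt.
\]
In case (i) the last integrand is at least $-K|\beta|/N$. In case (ii) it is at
least $(1-KL/N)G-KL/N\ge-KL/N$. So in both cases the expectations are defined
in $(-\infty,+\infty]$, and the last term is at least $-KLT/N$. Comparing the
two bounds yields \eqref{nash}. If $b$ is bounded, every deviation satisfies
(i) with $L=2\sup|b|$. \qed

\section{Proof of Theorem \ref{thsq}}\label{secsq}

Fix a deviation and put $\Delta^2=\E\int_0^T\beta^2dt$. Since
$G-K|\beta|/N\ge\la\beta^2/4-K^2/(\la N^2)$, identity \eqref{identity} shows
that $C_N(u)=+\infty$ if $\Delta=\infty$. So let $\Delta<\infty$.

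Put $\Phi(X)=\int_0^TR(t,X^1_t,\mu_{X_t})\,dt$, so that
$\sup|\Phi|\le\frac32SKT$. Let $\hat X$ solve \eqref{sde} with everybody using
$\hat u$. By \eqref{identity} and the Cauchy-Schwarz inequality,
\begin{equation}\label{diff}
C_N(u)-C_N(\hat u)\ge\frac\la2\Delta^2-\frac{K\sqrt T}{N}\Delta
-\frac1N\big|\E\Phi(X)-\E\Phi(\hat X)\big|.
\end{equation}

To bound the last term, set $\theta=\beta/\si_{ind}(X^1_t)$ and
$\tau_n=T\wedge\inf\{t:\int_0^t\theta^2ds\ge n\}$, and define
\[
\frac{d\Prob_n}{d\Prob}
=\exp\Big(-\int_0^{\tau_n}\theta\,dB^1-\frac12\int_0^{\tau_n}\theta^2dt\Big),
\qquad \tilde B^1_t=B^1_t+\int_0^{t\wedge\tau_n}\theta\,ds.
\]
By Girsanov's theorem, $\tilde B^1,B^2,\dots,B^N,W$ are independent Brownian
motions under $\Prob_n$, and the law of $X_0$ is unchanged. Let $Y$ start from
$X_0$ and solve \eqref{sde} with these noises and with everybody using
$\hat u$. By (A1), the law of $Y$ under $\Prob_n$ is that of $\hat X$, and
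$Y=X$ on $[0,\tau_n]$. The relative entropy is
\[
H(\Prob|\Prob_n)=\frac12\E\int_0^{\tau_n}\theta^2dt\le\frac{\Delta^2}{2\si_0^2}.
\]
Pinsker's inequality states that
$|\E\xi-\E_n\xi|\le\sup|\xi|\sqrt{2H(\Prob|\Prob_n)}$ for bounded $\xi$. Taking
$\xi=\Phi(Y)$, we get
\[
\big|\E\Phi(X)-\E\Phi(\hat X)\big|
\le\frac32SKT\Big(\frac{\Delta}{\si_0}+2\Prob(\tau_n<T)\Big).
\]
Since $\Delta<\infty$, the last probability tends to zero as $n\to\infty$.
Hence the right side of \eqref{diff} is at least
$\la\Delta^2/2-c\Delta/N\ge-c^2/(2\la N^2)$. \qed

\section{On the sharpness of the estimates}\label{secsharp}

Let $\si_{ind}=\si_{com}=1$, $b=u$ and $0\in U\subset\R$. For a function
$g(x,u)\ge0$ with $g(x,0)=0$, put
\[
V=V_T=\int\sin(y-x)\,\mu(dy),\qquad J=V-uV_x+g(x,u).
\]
Then $bV_x+J=V+g$. So $\hat u=0$ satisfies \eqref{feedback}, with $\hat b=0$,
$\hat J=V$, $\beta=u$ and $G=g$. Further, $DV(y)=\cos(y-x)$,
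$DV_x(y)=\sin(y-x)$ and $D^2V=0$. Therefore $\Lambda V=-V-V+V=-V$, and
\eqref{master} holds. Assumptions (A1) and (A2) are satisfied, as are all the
smoothness and non-degeneracy conditions of \cite{KT} on
$\si_{ind},\si_{com},\hat b,\hat J$ and $V$. Since $Q=1$ and $R=0$, identity
\eqref{identity} gives, for every bounded deviation,
\[
C_N(\hat u)-C_N(u)=-\E\int_0^T\Big(g(X^1_t,u_t)+\frac{u_t}{N}\Big)dt.
\]

1) Let $U=[-1,1]$ and $g=0$. The control $u=-1$ gains exactly $T/N$, so the
order in Theorem \ref{thmain} is attained.

2) Let $U=[-1,1]$ and $g=|u|^p/p$ with $p\ge2$. The largest gain is
$(1-1/p)\,TN^{-p/(p-1)}$, reached at $u=-N^{-1/(p-1)}$. For $p=2$ this shows
that the order in Theorem \ref{thsq} is attained. Letting $p$ grow shows that
strict convexity alone guarantees no exponent larger than one.

3) Let $U=\R$ and $g=e^xu^2$, so that $J$ is smooth and strictly convex in $u$.
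Take $X^1_0=0$ and $u_t=-kt$ with $k>0$. Then $\E e^{X^1_t}=e^{t-kt^2/2}$, and
the gain is at least
\[
\frac{kT^2}{2N}-e^Tk^2\int_0^\infty t^2e^{-kt^2/2}dt
=\frac{kT^2}{2N}-e^T\sqrt{\frac{\pi k}{2}}.
\]
For every fixed $N$ this tends to infinity with $k$, so $\hat u$ is not an
$\ep$-Nash equilibrium for any $\ep$. Some condition on the controls other than
$\hat u$, such as (i) or (ii) in Theorem \ref{thmain}, is therefore necessary.

\end{document}
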